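\documentclass[nonacm,screen,acmsmall]{acmart}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\Null}{\mathtt{null}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GT}{\Gamma^{\mathcal T}}
\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\pto}[1]{\mapsto\langle #1\rangle}
\newcommand{\mypara}[1]{\par\smallskip\noindent\emph{\textbf{#1}.\ }}
\AtEndPreamble{
  \newtheorem{claim}[theorem]{Claim}
  \newtheorem{conclusion}[theorem]{Conclusion}
}

\title[Naming the Chaff]{Naming the Chaff: Short Completeness Proofs for Weak Separation Logic and Fold/Unfold Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Separation logic with inductive definitions has no complete proof system. Elad, Murali and Shoham relax it to Weak Separation Logic (WSL), where heaps may be infinite and definitions denote arbitrary fixpoints. They state two completeness theorems: a quantified fragment of WSL with background theories has a complete proof system, and fold/unfold reasoning proves every valid theory-free, quantifier-free entailment.

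We give a short proof of the first theorem that covers all of WSL. It rests on one induction: a formula can hold only on a finite union of singletons and predicate heaplets, so heaplets can be treated as first-order elements.

The second theorem is false as printed, as a structure with two locations shows. We prove two corrected forms. It holds for all definitions once fresh constants may name record fields and members of heaplets. It holds for the unmodified mechanism on a class of definitions that includes list segments and trees. Each proof applies compactness once and then adjusts the resulting model.
\end{abstract}

\maketitle

\section{Introduction}

Verifiers for heap-manipulating programs spend much of their effort on entailments between separation logic formulas with inductive predicates. Valid entailments are not recursively enumerable, so every sound prover misses some of them. A useful way to describe what a prover misses is to find a weaker logic for which it is complete.

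\subsection*{Weak Separation Logic and Its Completeness Theorems}

Elad, Murali and Shoham~\cite{ems} carry out this program for fold/unfold reasoning. Their logic, WSL, admits infinite heaps, arbitrary fixpoints and nonstandard models of the background theory. Their development has two completeness theorems.
\begin{enumerate}
\item[(A)] Entailments between formulas $\exists^*\bigvee_i\forall^*\varphi_i$, with each $\varphi_i$ quantifier-free and disjunction-free, have a complete proof system~\cite[Thm.~4.22]{ems}. This is the \emph{EDH fragment}.
\item[(B)] Every exhaustive fold/unfold mechanism proves all valid theory-free, quantifier-free entailments~\cite[Thm.~5.6]{ems}.
\end{enumerate}
For (A), they normalize the entailment, encode each formula by two first-order formulas, and verify a separate encoding of the definitions. For (B), they also encode the fold/unfold axioms, and pass through a chain of equisatisfiable sets using Skolemization, Herbrand's theorem in both directions, and compactness. We know of no other proofs.

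\subsection*{Main Contributions}

\mypara{1. Completeness of All of WSL (Section~\ref{sec:wsl})}
We prove (A) with no restriction on the formulas. We transcribe the semantics into first-order logic with a sort for heaplets, and one induction shows that the transcription is exact. No normal form is needed, and definitions are translated like any other formula.

\mypara{2. Completeness of Fold/Unfold Reasoning (Section~\ref{sec:fold})}
We cannot prove (B) as printed, because it is false (Claim~\ref{cl:false}). Fold axioms apply only to locations that have names, and the mechanism may never name the location it needs. We add axioms that supply such names, keeping the mechanism sound and its checks decidable. We then prove (B) for all theory-free definitions and all theory-free, quantifier-free entailments (Theorem~\ref{thm:complete}). The proof takes a model by compactness and deletes its unnamed locations.

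\mypara{3. Completeness without New Axioms (Section~\ref{sec:plain})}
We prove (B) for the original mechanism under two conditions on the definitions, both met by the usual list segments and trees. Neither condition can be dropped.

\smallskip
The two main theorems are proved in the body. The remaining proofs are in Appendix~\ref{sec:proofs}. No result of~\cite{ems} is used.

\section{Overview}
\label{sec:overview}

\subsection{Heaplets as Elements}

The formula $\alpha*\beta$ quantifies over all splittings of a set of locations. A first-order sort of sets cannot be forced to contain every set, so it seems bound to miss some splittings. In WSL the missed splittings never matter. The logic has no spatial $\mathit{true}$, and negation applies only to pure atoms. Hence every heaplet on which a formula holds is a finite union of heaplets on which atoms hold. First-order axioms can ensure that all such unions are present.

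\subsection{Locations without Names}

Consider the following definitions and entailment.
\begin{equation}\label{eq:one}
\begin{gathered}
\pr{any}(x):=\pr{any}(x),\qquad \pr{other}(x):=\exists y.\,y\neq x,\\
\pr{any}(\nil)\;\vdash\;\emp\lor\big(\pr{any}(\nil)*\pr{other}(\nil)\big).
\end{gathered}
\end{equation}
The entailment is valid. If the heaplet of $\pr{any}(\nil)$ is not empty, it contains a non-null location, so $\pr{other}(\nil)$ holds on the empty heaplet. To fold $\pr{other}(\nil)$, however, we need a \emph{term} for that location, and no unfolding produces one.

The same can happen to the contents of a cell.
\begin{equation}\label{eq:two}
\begin{gathered}
\pr{flag}(x):=\pr{flag}(x)\land\emp,\qquad
\pr{opt}(x):=\exists y.\,\pr{flag}(x)\lor\big(\pr{flag}(x)*x\pto{y}\big),\\
\pr{flag}(a)\;\vdash\;a=\nil.
\end{gathered}
\end{equation}
Here $\pr{flag}(a)$ can hold only on $\emptyset$. If it does and $a$ is not null, then $\pr{opt}(a)$ holds on both $\emptyset$ and $\{a\}$. WSL allows each predicate instance at most one heaplet, so the entailment is valid. This time the missing term is one for the field of $a$.

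These two kinds of names are all that is missing. Once they are supplied, unnamed locations can be deleted from a model of the axioms. In what remains every location has a name, and then the fold/unfold axioms say that the model is a fixpoint.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{First-order logic.}
We use many-sorted first-order logic with equality and nonempty domains, and two classical facts about it~\cite{enderton}. \emph{Compactness:} a set of sentences has a model if each of its finite subsets does. \emph{Completeness:} there is an effective calculus that derives from any set of sentences exactly its consequences.

\paragraph{Formulas and structures.}
We recall WSL from~\cite{ems}. A background theory over data sorts is given by a recursive, satisfiable set $\GT$ of sentences. The vocabulary adds a sort of locations, constants including $\nil$, and finitely many inductive predicates $P$. With $\lambda$ ranging over equalities, theory atoms and their negations, the formulas are
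\[
\varphi::=\lambda\mid\emp\mid t\pto{\vec u}\mid P(\vec t)\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\varphi*\varphi\mid\exists x.\varphi\mid\forall x.\varphi .
\]
A \emph{structure} $M$ interprets sorts, constants and theory symbols as usual, with $\nil$ denoting the location $\Null$. A \emph{heaplet} is a set of non-null locations. The structure also has a total map $h$ from non-null locations to records of $n$ fields, and a set $I^M$ of \emph{facts} $P(\vec d,\eta)$, where $\vec d$ is a tuple of elements and $\eta$ is a heaplet.

We write elements in place of free variables, and terms in place of their values. The set $\sem\varphi^M$ of heaplets on which $\varphi$ holds is defined as follows.
\begin{itemize}
\item $\sem\emp=\{\emptyset\}$. The set $\sem\lambda$ is $\{\emptyset\}$ if $\lambda$ is true, and is empty otherwise.
\item $\sem{t\pto{\vec u}}$ is $\{\{t\}\}$ if $t\ne\Null$ and $h(t)=\vec u$, and is empty otherwise.
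\item $\sem{P(\vec t)}=\{\eta: P(\vec t,\eta)\in I^M\}$.
\item $\lor$ and $\exists$ denote unions, and $\land$ and $\forall$ denote intersections.
\item $\sem{\alpha*\beta}=\{\eta_1\cup\eta_2:\eta_1\in\sem\alpha,\ \eta_2\in\sem\beta,\ \eta_1\cap\eta_2=\emptyset\}$.
\end{itemize}

\paragraph{Definitions and entailments.}
A \emph{system} $\Phi$ assigns to each $P$ a formula $\Phi_P(\vec x)=\exists\vec y.\bigvee_j\rho^P_j(\vec x,\vec y)$. The \emph{cases} $\rho^P_j$ are built from atomic formulas by $\land$ and $*$. We call $M$ a \emph{fixpoint structure} if $\sem{P(\vec d)}=\sem{\Phi_P(\vec d)}$ for all $P$ and $\vec d$. A set of facts is \emph{determined} if it has at most one heaplet for each $P$ and $\vec d$, and $M$ is determined if $I^M$ is.

For finite $\Gamma$, the entailment $\Gamma\vdash^\Phi\psi$ is \emph{valid in WSL} if, in every determined fixpoint structure that satisfies $\GT$, each heaplet on which all of $\Gamma$ holds belongs to $\sem\psi$. Free variables of entailments are treated as constants.

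\section{Completeness of Weak Separation Logic}
\label{sec:wsl}

We first describe the families of heaplets that first-order axioms can guarantee, and then show that formulas never leave such a family.

\begin{definition}[Closed family]
A family $\HH$ of heaplets is \emph{closed} for $M$ if it contains $\emptyset$, all singleton heaplets and the heaplet of every fact, and is closed under binary unions.
\end{definition}

Add a sort of sets, with variables $X,Y,Z$ and a relation $\in$ between locations and sets. Represent the fields of $h$ by functions $m_1,\dots,m_n$, and the facts by relations $P(\vec x,X)$. Let $S$ be the finite theory which says:
\begin{itemize}
\item sets with the same members are equal, and $\nil$ belongs to no set;
\item the empty set, the singleton of each non-null location, and the union of any two sets exist;
\item $P(\vec x,X)\land P(\vec x,Y)\to X=Y$ for each $P$.
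\end{itemize}
Identify each set with its extension, and ignore the values $m_i(\Null)$. The models of $S$ are then exactly the pairs $(M,\HH)$ with $M$ determined and $\HH$ closed for $M$. In particular, a determined $M$ together with \emph{all} its heaplets is a model of $S$.

\begin{definition}[Translation]
The first-order formula $\varphi^\sharp(X)$ is given by
\begin{align*}
\emp^\sharp(X)&:\ \forall z.\,z\notin X, \qquad\quad
\lambda^\sharp(X):\ \lambda\land\emp^\sharp(X), \qquad\quad
P(\vec t)^\sharp(X):\ P(\vec t,X),\\
(t\pto{\vec u})^\sharp(X)&:\ t\neq\nil\land\textstyle\bigwedge_i m_i(t)=u_i\land\forall z.\,(z\in X\leftrightarrow z=t),\\
(\alpha*\beta)^\sharp(X)&:\ \exists Y,Z.\ \alpha^\sharp(Y)\land\beta^\sharp(Z)\land X=Y\uplus Z,
\end{align*}
and $\sharp$ commutes with $\lor,\land,\exists,\forall$. Here $X=Y\uplus Z$ is the formula over $\in$ which says that $X$ is the disjoint union of $Y$ and $Z$.
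\end{definition}

\begin{claim}\label{cl:exact}
If $\HH$ is closed for $M$, then for every formula $\varphi$,
\[
\sem\varphi^M=\{\eta\in\HH:(M,\HH)\models\varphi^\sharp(\eta)\}.
\]
\end{claim}

The left-hand side ranges over all heaplets, so the claim says in particular that $\varphi$ holds on none outside $\HH$. Inclusions between formulas are therefore first-order properties.

\begin{conclusion}\label{co:incl}
If $\HH$ is closed for $M$, then $\sem\alpha^M\subseteq\sem\beta^M$ iff $(M,\HH)\models\forall X.\,\alpha^\sharp(X)\to\beta^\sharp(X)$.
\end{conclusion}

\begin{theorem}[WSL Completeness]\label{thm:wsl}
Let $\Phi^\sharp$ consist of the sentences $\forall\vec x,X.\,P(\vec x,X)\leftrightarrow\Phi_P^\sharp(X)$. For arbitrary formulas, $\Gamma\vdash^\Phi\psi$ is valid in WSL iff
\[
S\cup\GT\cup\Phi^\sharp\ \models\ \forall X.\ \Big(\bigwedge_{\gamma\in\Gamma}\gamma^\sharp(X)\Big)\to\psi^\sharp(X).
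\]
Hence WSL, and in particular its EDH fragment, has a sound and complete proof system.
\end{theorem}

\begin{proof}
By Conclusion~\ref{co:incl}, a model $(M,\HH)$ of $S$ satisfies $\Phi^\sharp$ iff $M$ is a fixpoint structure. By Claim~\ref{cl:exact}, a heaplet $\eta\in\HH$ violates the displayed implication iff it satisfies $\Gamma$ and not $\psi$ in $M$. So a first-order counter-model $(M,\HH)$ gives the WSL counter-model $M$. Conversely, a WSL counter-model together with all its heaplets is a first-order counter-model. The premises form a recursive set, so any complete first-order calculus serves as the proof system.
\end{proof}

\section{Fold/Unfold Proof Mechanisms: Soundness and Completeness}
\label{sec:fold}

In this section $\Phi$ is theory-free, and $\varphi,\psi$ are theory-free and quantifier-free. Thus only the location sort is in use, and all terms are constants. A single assumption $\varphi$ suffices: several are replaced by their conjunction, and an empty set of assumptions by a new predicate $G$ with $G:=G$. We say that $M$ \emph{refutes} the entailment $\varphi\vdash^\Phi\psi$ if $\sem\varphi^M\not\subseteq\sem\psi^M$.

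\subsection{The Original Mechanism}

\begin{definition}[Axioms and mechanisms~{\cite[Defs.~5.1, 5.2]{ems}}]\label{def:mech}
The \emph{fold} and \emph{unfold} axioms are, respectively,
\[
\rho^P_j(\vec t,\vec u)\to P(\vec t)
\qquad\text{and}\qquad
P(\vec t)\to\textstyle\bigvee_j\rho^P_j(\vec t,\vec c),
\]
where $\vec t,\vec u$ are any terms and $\vec c$ are fresh constants. A structure satisfies $\alpha\to\beta$ if $\sem\alpha\subseteq\sem\beta$.\footnote{Axioms thus hold on every heaplet, as in~\cite[Claim~5.8]{ems}. Imposing them only on the heaplet of the entailment would prevent unfolding beneath $*$. That reading proves fewer entailments, so Claim~\ref{cl:false} applies to it too.}
A finite set $U$ of axioms \emph{proves} the entailment if no determined structure with finitely many locations satisfies $U$ and refutes the entailment.

A \emph{mechanism} enumerates finite sets of axioms, so that every finite set of axioms is contained in one of them. It answers ``valid'' when it reaches a set that proves the entailment.
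\end{definition}

So a mechanism answers ``valid'' exactly when some finite set of axioms proves the entailment. Statement (B) says that this happens for every valid entailment.

\begin{claim}\label{cl:false}
The entailments in \eqref{eq:one} and \eqref{eq:two} are valid in WSL, but no set of fold and unfold axioms proves either of them.
\end{claim}

Both systems have determined least fixpoints, as~\cite{ems} asks. Definitions of the form $P(\vec x):=P(\vec x)$ are used there too, in the proof of undecidability. The examples locate two gaps in the proof of~\cite[Claim~5.9]{ems}. First, comparisons of heaplets occur negatively, in the negated consequent and in the premises of folds, and the existential quantifiers they produce receive no witnesses. This is what \eqref{eq:one} exploits. Second, the terms $m_i(t)$ are dropped from the set of instances. This is what \eqref{eq:two} exploits.

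\subsection{Naming Axioms}

We repair the mechanism by giving it constants for these two kinds of locations.

\begin{definition}[Regions and naming axioms]
For a predicate or points-to atom $\alpha$, let $|\alpha|$ denote, in a determined structure, the heaplet of $\alpha$, or $\emptyset$ if it has none. A \emph{region} over a set $K$ of constants is an expression built by $\cup,\cap,\setminus$ from terms $|\alpha|$ whose constants lie in $K$. For a constant $t$ and a region $R$, the \emph{naming axioms} are the following conditions on a structure:
\[
t\neq\Null\ \Rightarrow\ h(t)=\vec f_t
\qquad\text{and}\qquad
R\neq\emptyset\ \Rightarrow\ w_R\in R,
\]
where $\vec f_t$ and $w_R$ are fresh constants. A \emph{naming mechanism} is defined as in Definition~\ref{def:mech}, using fold, unfold and naming axioms.
\end{definition}

To make freshness precise, let $C_0$ consist of the constants of the vocabulary and of the entailment. Obtain $C_{i+1}$ from $C_i$ by adding new constants $\vec c_{P(\vec t)}$, $\vec f_t$ and $w_R$ for each atom $P(\vec t)$, constant $t$ and region $R$ over $C_i$ that has not yet received them. All axioms are taken over $C=\bigcup_iC_i$, and $P(\vec t)$ is unfolded with $\vec c_{P(\vec t)}$.

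Naming axioms only constrain the values of fresh constants. They do not depend on the bodies of the definitions, and they do not compromise the mechanism.

\begin{theorem}[Soundness]\label{thm:sound}
It is decidable whether a finite set of fold, unfold and naming axioms proves the entailment. If it does, the entailment is valid in WSL.
\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
For every theory-free system, every naming mechanism answers ``valid'' on every theory-free, quantifier-free entailment that is valid in WSL.
\end{theorem}

\subsection{From Failed Proofs to a Fixpoint}

The proof of Theorem~\ref{thm:complete} uses two claims. The first is compactness, carried over by Conclusion~\ref{co:incl}.

\begin{claim}\label{cl:limit}
Let $A$ be a set of fold, unfold and naming axioms, no finite subset of which proves the entailment. Then some determined structure, possibly infinite, satisfies $A$ and refutes the entailment.
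\end{claim}

The second allows locations to be deleted. Let $K$ be a set of constants that includes $\nil$. A set $N$ of locations \emph{represents} $K$ in $M$ if it contains the values of $K$, the fields of those values that are not null, and a point of every nonempty region over $K$. Intersecting with such a set keeps distinct regions distinct and overlapping regions overlapping, which is all that $\land$ and $*$ can observe.

\begin{claim}\label{cl:restrict}
Let $M$ be determined, and let $N$ represent $K$ in $M$. There is a determined structure $M'$ whose set of locations is $N$, such that
\begin{enumerate}
\item the constants of $K$ have the same values and records in $M'$ as in $M$;
\item $M'$ and $M$ satisfy the same implications $\alpha\to\beta$ between quantifier-free formulas over $K$;
\item $R^{M'}=R^M\cap N$ for every region $R$ over $K$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
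Suppose that no finite set of axioms proves the entailment. By Claim~\ref{cl:limit}, some determined $M$ satisfies all the axioms and refutes it. Let $N$ be the set of values of $C$. By the naming axioms, $N$ represents $C$. The structure $M'$ of Claim~\ref{cl:restrict} still satisfies the fold and unfold axioms and refutes the entailment, and each of its locations is the value of a constant. So in $M'$, for all constants $\vec t$,
\[
\sem{P(\vec t)}
\ \subseteq\ \bigcup_j\sem{\rho^P_j(\vec t,\vec c_{P(\vec t)})}
\ \subseteq\ \sem{\Phi_P(\vec t)}
\ =\ \bigcup_j\bigcup_{\vec u\text{ in }C}\sem{\rho^P_j(\vec t,\vec u)}
\ \subseteq\ \sem{P(\vec t)} .
\]
The first inclusion is an unfold axiom, and the last follows from the fold axioms. Every tuple of locations is the value of some $\vec t$, so $M'$ is a fixpoint structure. With any model of $\GT$ for the unused data sorts, it is a WSL counter-model.
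\end{proof}

\subsection{When Naming Is Unnecessary}
\label{sec:plain}

For a set $I$ of facts, let $\Phi^M(I)$ consist of the facts $P(\vec d,\eta)$ such that $\eta\in\sem{\Phi_P(\vec d)}$ when the facts of $M$ are replaced by $I$. This operator is monotone.

\begin{definition}[Rooted and deterministic systems]
A system is \emph{rooted} if, in each case, the existential variables that occur can be listed so that each is a field of a points-to atom of that case whose source is a constant, a parameter, or an earlier variable of the list. It is \emph{deterministic} if, for every $M$, the set $\Phi^M(I)$ is determined whenever $I$ is.
\end{definition}

The running example of~\cite{ems},
\[
\pr{lseg}(x,z):=\exists y.\ x=z\lor\big(x\neq z*x\pto{y}*\pr{lseg}(y,z)\big),
\]
is rooted. It is deterministic because its cases exclude each other and $y$ is read from $h(x)$. The same reasoning applies to null-terminated lists and trees.

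\begin{theorem}[Completeness without Naming]\label{thm:plain}
For a rooted, deterministic, theory-free system, every mechanism of Definition~\ref{def:mech} answers ``valid'' on every theory-free, quantifier-free entailment that is valid in WSL.
\end{theorem}

Here unnamed locations cannot be deleted, so the proof extends the named facts to a fixpoint instead. Neither hypothesis can be dropped: the system in \eqref{eq:one} is deterministic, and the system in \eqref{eq:two} is rooted.

\section{Related Work and Conclusion}

The closest work is~\cite{ems}. The logic, the mechanism, statements (A) and (B), the field functions $m_i$ and the appeal to compactness all come from there. So does the observation that the heaplet of a conjunctive formula is assembled from those of its atoms, which Claim~\ref{cl:exact} extends to all formulas. Their encoding needs no sort of sets, which suits their tool for finding counter-models. We make no claim that ours is as practical. The comparison of unfolding with fixpoint semantics goes back to L\"oding, Madhusudan and Pe\~na~\cite{loding}.

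Reading set quantifiers over a designated family is Henkin's idea~\cite{henkin50}. De Boer, Hiep and de Gouw~\cite{deboer} apply it to separation logic, and obtain a complete calculus by restricting quantification to first-order definable heaps. That restriction changes their semantics, whereas Claim~\ref{cl:exact} shows that a closed family leaves the semantics of WSL unchanged. First-order translations of decidable fragments appear in~\cite{cgh,pwz}, the latter with explicit sets for footprints.

Murali et al.~\cite{murali} show that classical separation logic is incomplete even without the magic wand, finite heaps and least fixpoints, and they recover completeness by giving each formula a unique heaplet. Classical separation logic has formulas such as $\mathit{true}$, for which Claim~\ref{cl:exact} fails. For the grammar of WSL uniqueness is not needed: after deleting the last axiom of $S$, the proof of Theorem~\ref{thm:wsl} also covers structures that are not determined.

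The naming axioms are witness axioms in the style of~\cite{henkin49}, and Claim~\ref{cl:restrict} is a L\"owenheim--Skolem argument. Keeping one point per Venn cell is the usual small-model argument for monadic logic; see~\cite{cyo} for small models in separation logic. Rootedness is close in spirit to the connectivity condition of~\cite{irs}.

In conclusion, the completeness of WSL follows from one induction, and the completeness of fold/unfold reasoning from compactness and one more induction. The latter requires that locations can be named, and for common definitions unfolding already names enough of them. We leave open an exact description of the systems for which it does.

\appendix
\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Claim~\ref{cl:exact}]
We use induction on $\varphi$. An atomic formula holds only on $\emptyset$, a singleton or the heaplet of a fact. These lie in $\HH$, and the translation repeats the semantics.

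For $\lor,\land,\exists,\forall$, both sides are the same union or intersection of the corresponding sets for the subformulas. For $\forall$ this uses that domains are nonempty.

For $\alpha*\beta$, the induction hypothesis shows that the right-hand side consists of those disjoint unions $\eta_1\cup\eta_2$, with $\eta_1\in\sem\alpha$ and $\eta_2\in\sem\beta$, that belong to $\HH$. It also gives $\eta_1,\eta_2\in\HH$, so all these unions belong to $\HH$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:false}]
Validity was shown in Section~\ref{sec:overview}. For each entailment we give one finite determined structure that refutes it and satisfies every fold and unfold axiom, however the fresh constants are chosen.

For \eqref{eq:one}, take two locations $\Null$ and $d$, with any record at $d$. Let every term denote $\Null$, and let $\pr{any}(\Null,\{d\})$ be the only fact. The axioms for $\pr{any}$ are tautologies. The axioms for $\pr{other}$ have premise $u\neq t$ or $\pr{other}(t)$, which holds on no heaplet. The heaplet $\{d\}$ satisfies the antecedent and neither disjunct of the consequent.

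For \eqref{eq:two}, take three locations $\Null,a,d$ with $h(a)=h(d)=\langle d\rangle$. Let every term other than $a$ denote $\Null$, and let the facts be $\pr{flag}(a,\emptyset)$ and $\pr{opt}(a,\emptyset)$. No term denotes $d$, so no points-to atom between terms holds. Moreover $\sem{\pr{flag}(t)}=\sem{\pr{flag}(t)\land\emp}=\sem{\pr{opt}(t)}$ for every $t$. Hence all axioms hold. The empty heaplet satisfies $\pr{flag}(a)$ and not $a=\nil$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:limit}]
Over models of $S$, each requirement is a first-order sentence. For fold and unfold axioms, and for refutation, this is Conclusion~\ref{co:incl}. Field axioms are written with the $m_i$. By Claim~\ref{cl:exact}, $z\in|\alpha|$ is expressed by $\exists X.\,\alpha^\sharp(X)\land z\in X$, and membership in a region is a Boolean combination of such formulas.

By hypothesis, each finite subset of $A$ holds in a determined structure that refutes the entailment. Together with all its heaplets, that structure is a model of $S$. By compactness, some model $(M,\HH)$ of $S$ meets all the requirements at once.
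\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:restrict}]
Put $r(\eta)=\eta\cap N$. In $M'$, the constants of $K$ keep their values, and all others denote $\Null$. A location of $N$ keeps its record if its fields lie in $N$, and otherwise gets the all-null record. This gives (1). The facts of $M'$ are the $P(\vec d,r(\eta))$ with $P(\vec d,\eta)\in I^M$ and $\vec d$ in $N$, so $M'$ is determined.

Let $\mathcal R$ be the family of values in $M$ of regions over $K$. It contains $\emptyset$ and is closed under $\cup,\cap,\setminus$, and $r$ commutes with these operations. By assumption, $r$ sends nonempty members of $\mathcal R$ to nonempty sets. Applying this to symmetric differences and to intersections, we get for $\eta_1,\eta_2\in\mathcal R$:
\begin{equation}\label{eq:r}
\eta_1=\eta_2\iff r(\eta_1)=r(\eta_2),
\qquad
\eta_1\cap\eta_2=\emptyset\iff r(\eta_1)\cap r(\eta_2)=\emptyset .
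\end{equation}
We show by induction that every quantifier-free $\alpha$ over $K$ satisfies
\[
\sem\alpha^M\subseteq\mathcal R
\qquad\text{and}\qquad
\sem\alpha^{M'}=\{r(\eta):\eta\in\sem\alpha^M\}.
\]
For atomic formulas, the inclusion holds because $M$ is determined, and the equality holds by (1) and the choice of facts. The inclusion passes through $\lor,\land,*$ because $\mathcal R$ is closed under unions. The equality passes through $\lor$ trivially, through $\land$ by the first half of \eqref{eq:r}, and through $*$ by the second half.

Now (2) follows because $r$ is injective on $\mathcal R$. Item (3) holds for each $|\alpha|$ by the atomic case, and hence for all regions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $U$ be a finite set of axioms. Let $K$ consist of $\nil$ and the constants in $U,\varphi,\psi$, and let $k$ be the number of predicate and points-to atoms over $K$. Suppose that a determined $M$, of any size, satisfies $U$ and refutes the entailment. Every region over $K$ is a union of cells of the Venn diagram of the $k$ sets $|\alpha|$. So $K$ is represented by a set of at most $(n+1)|K|+2^k$ locations. The structure $M'$ of Claim~\ref{cl:restrict} refutes the entailment and satisfies $U$: use (2) for fold and unfold axioms, and (1) and (3) for naming axioms. Thus it suffices to search the structures up to this size, which gives decidability.

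Now let $M$ be a WSL counter-model. Interpret the constants of $C_1,C_2,\dots$ in turn. If $P(\vec t)$ has a heaplet, it has only one, and we let $\vec c_{P(\vec t)}$ be witnesses for $\Phi_P(\vec t)$ on that heaplet. If $t\neq\Null$, let $\vec f_t=h(t)$. If $R\ne\emptyset$, choose $w_R\in R$. The remaining values are arbitrary. The unfold and naming axioms then hold by construction, and the fold axioms hold because $M$ is a fixpoint structure. By the first paragraph, no finite $U$ proves the entailment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Suppose that no finite set of fold and unfold axioms proves the entailment. By Claim~\ref{cl:limit}, some determined $M$ satisfies all of them and refutes it. Let $N$ be the set of values of $C$. Call a non-null location \emph{visible} if it and all its fields lie in $N$.

\emph{Moving the heaplets.}
For each non-null location $d$ that is not visible, add a new location $\pi(d)$ with the all-null record. For visible $d$, put $\pi(d)=d$. Let $E$ be the range of $\pi$, and note that every point of $E\cap N$ is visible. Let $M_0$ be the enlarged structure with the facts
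\[
I_0=\{P(\vec d,\pi(\eta)):P(\vec d,\eta)\in I^M,\ \vec d\text{ in }N\}.
\]
The map $\pi$ is injective, and it fixes the source of every points-to atom over $C$ that holds in $M$. By induction, $\sem\alpha^{M_0}=\{\pi(\eta):\eta\in\sem\alpha^M\}$ for every quantifier-free $\alpha$ over $C$. So $M_0$ is determined, satisfies the axioms, and refutes the entailment on some heaplet $\eta_0\subseteq E$.

\emph{Reaching a fixpoint.}
Put $I_{k+1}=\Phi^{M_0}(I_k)$ and $I=\bigcup_kI_k$. The unfold axioms give $I_0\subseteq I_1$, so the sequence is increasing. Each $I_k$ is determined because $\Phi$ is deterministic, so $I$ is determined. A case holds on the strength of finitely many facts, so $\Phi^{M_0}(I)=I$.

\emph{Keeping the refutation.}
Call a fact \emph{relevant} if its arguments lie in $N$ and its heaplet is a subset of $E$. We show by induction on $k$ that every relevant fact of $I_k$ is in $I_0$.

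Let $P(\vec d,\eta)\in I_{k+1}$ be relevant, and let $\rho(\vec d,\vec e)$ be a case that holds on $\eta$ under $I_k$. Since $\rho$ uses only $\land$ and $*$, each of its atoms holds on a subset of $\eta$. So the source of each points-to atom lies in $E$. If that source also lies in $N$, it is visible, and its fields lie in $N$. Following the list given by rootedness, all entries of $\vec e$ that occur in $\rho$ lie in $N$, and we may take the others to be $\Null$. The facts used by $\rho$ are therefore relevant, and are in $I_0$ by the induction hypothesis. Hence $\rho(\vec d,\vec e)$ holds on $\eta$ in $M_0$, and a fold axiom gives $P(\vec d,\eta)\in I_0$.

Whether $\varphi$ or $\psi$ holds on $\eta_0$ depends only on relevant facts, and $I$ and $I_0$ have the same relevant facts. So $M_0$, with its facts replaced by $I$ and with any model of $\GT$ for the data sorts, is a WSL counter-model.
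\end{proof}

\end{document}
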